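\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathbb E}

\begin{document}
\begin{center}
{\Large\bfseries A growth rate theorem for circuits and bases\\
in minor-closed classes of matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a minor-closed class of matroids, let \(\rho(r)\) be the supremum of
the ratio of the number of circuits to the number of bases, taken over
the simple members of rank at most \(r\). For graphic and binary matroids
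this ratio was bounded by Quirk and Seymour, by Oxley, and by Fu.
We determine its exponential growth rate for every minor-closed class,
without assuming representability. Either \(\rho\) is bounded by a
polynomial, or \(\rho(2)=\infty\), or
\[
 \rho(r)=(q-q^{1-k})^{r+o(r)}
\]
for a prime power \(q\) and some \(k\in\{1,2,\ldots,\infty\}\).
The pair \((q,k)\) is read off from the principal truncations of
projective geometries in the class, and every pair occurs.
As a consequence, we characterize the classes with polynomially bounded
ratio, and show that all other classes satisfy
\(\rho(r)=\Omega((3/2)^r/r)\).
\end{abstract}

\section{Introduction}

Write \(b(M)\) for the number of bases of a matroid \(M\), \(d(M)\) for
its number of circuits, and \(r(M)\) for its rank. Quirk and Seymour
proved that \(d(M)\le b(M)\) when \(M\) is simple and graphic; see
Welsh \cite[p.~287]{Welsh}. Oxley \cite{Oxley1983} showed that
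\(2d(M)\le b(M)\) for all simple binary matroids. Recently Fu \cite{Fu}
proved a conjecture from Oxley's paper: a simple binary matroid without
coloops satisfies \((r(M)+1)d(M)\le2b(M)\).
No inequality of this kind holds for all simple matroids, since
\(d(U_{2,n})/b(U_{2,n})=(n-2)/3\).

We ask which classes of matroids admit such a comparison, and by how
much circuits can outnumber bases in the others. For a minor-closed
class \(\MM\), put
\[
 \rho_\MM(r)=\sup\{d(M)/b(M):M\in\MM\text{ is simple and }r(M)\le r\}.
\]
The corresponding question for the number of elements is answered by
the Growth Rate Theorem of Geelen, Kabell, Kung, and Whittle.

\begin{theorem}[\cite{GKW}]\label{thm:grt}
Let \(\MM\) be a minor-closed class that does not contain all simple
rank-two matroids. Then either its simple rank-\(r\) members have
\(O(r^2)\) elements, or there is a prime power \(q\) such that they have
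\(O(q^r)\) elements and \(\MM\) contains all simple
\(\GF(q)\)-representable matroids.
\end{theorem}

We call \(\MM\) \emph{sparse} in the first case, and say that it has
\emph{base} \(q\) in the second. For a class of base \(q\), elementary
counting gives
\[
 (q-1)^{r-1}/(r+1)\le\rho_\MM(r)=O(q^r).
\]
These bounds are exponentially far apart. For \(q=2\), they do not
decide whether the ratio grows at all. A second parameter is needed.

For \(1\le k\le n\), fix a \(k\)-dimensional subspace \(F\) of
\(\GF(q)^n\). Let \(P_q(n,k)\) be the matroid on \(\GF(q)^n\) in which
\[
 r(X)=\begin{cases}
 \dim\langle X\rangle-1,&F\subseteq\langle X\rangle,\\
 \dim\langle X\rangle,&\text{otherwise}.
 \end{cases}
\]
Up to simplification, which we ignore when speaking of membership in a
class, this is the principal truncation of \(\PG(n-1,q)\) at a flat of
rank \(k\). Thus \(P_q(n,1)\) is \(\PG(n-2,q)\), and \(P_q(n,n)\) is the
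ordinary truncation. A class \(\MM\) of base \(q\) has \emph{type}
\((q,\infty)\) if it contains \(P_q(n,n)\) for all \(n\). Otherwise its
type is \((q,k)\), where \(k\) is the largest integer such that \(\MM\)
contains \(P_q(n,k)\) for all \(n\ge k\). Our main result is as follows.

\begin{theorem}\label{thm:main}
Let \(\MM\) be a minor-closed class of matroids.
\begin{enumerate}
\item[\(\mathrm{(i)}\)] If \(\MM\) is sparse or has type \((2,1)\), then
\(\rho_\MM(r)\) is bounded by a polynomial in \(r\).
\item[\(\mathrm{(ii)}\)] If \(\MM\) has type \((q,k)\ne(2,1)\), then
\[
 \rho_\MM(r)=(q-q^{1-k})^{r+o(r)},
\]
where \(q^{1-\infty}=0\).
\item[\(\mathrm{(iii)}\)] In the remaining case, \(\MM\) contains all
simple rank-two matroids and \(\rho_\MM(2)=\infty\).
\end{enumerate}
Every pair \((q,k)\), with \(q\) a prime power and \(1\le k\le\infty\),
is the type of some class.
\end{theorem}

The possible exponential growth rates are therefore exactly
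\[
 \tfrac32,\ \tfrac74,\ \tfrac{15}8,\ \ldots,\ 2,\quad
 \tfrac83,\ \tfrac{26}9,\ \ldots,\ 3,\quad
 \tfrac{15}4,\ \tfrac{63}{16},\ \ldots,\ 4,\quad\ldots.
\]
In particular, we can identify the classes in which the inequality of
Quirk and Seymour survives up to a polynomial factor.

\begin{corollary}\label{cor:gap}
For a minor-closed class \(\MM\), the function \(\rho_\MM\) is bounded
by a polynomial if and only if \(\MM\) omits some \(U_{2,n}\), some
\(P_2(n,2)\), some \(P_2(n,n)\), and, for each odd prime \(p\), some
\(\PG(n,p)\). In all other cases, \(\rho_\MM(r)=\Omega((3/2)^r/r)\).
\end{corollary}

The binary matroids are those with no \(U_{2,4}\)-minor. Excluding a
longer line gives the following rate.

\begin{corollary}\label{cor:line}
Let \(\ell\ge3\), and let \(q\) be the largest prime power not exceeding
\(\ell\). The class \(\MM\) of matroids with no \(U_{2,\ell+2}\)-minor
satisfies \(\rho_\MM(r)=(q-1)^{r+o(r)}\).
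\end{corollary}

We do not determine the best polynomial in part (i) of
Theorem~\ref{thm:main}, or the term \(o(r)\) in part (ii). The decay in
Fu's theorem does not extend to every class in part (i). For example,
the truncations of graphic matroids lie in a sparse class. The
truncation of \(M(K_n)\) has all \(n^{n-2}\) spanning trees as circuits,
while its bases are the \((1/2+o(1))n^{n-2}\) two-component spanning
forests \cite{Renyi}.

The lower bounds come from the matroids \(P_q(n,k)\). The difficulty in
the upper bounds is that a matroid with a large ratio need not be
representable, and may have exponentially fewer than \(q^r\) elements.
Thus the description by Geelen and Nelson \cite{GN2017} of the densest
members of a class does not apply. We show instead that, in a suitable
contraction of bounded rank, the large parallel classes embed in a
quotient of a projective geometry. An entropy argument cuts a random
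spanning circuit into bounded pieces, to which this embedding applies.
Type \((2,1)\) requires an additional connectivity argument.

Section~\ref{sec:prelim} reduces the problem to spanning circuits and
gives the lower bounds. Section~\ref{sec:embed} proves the embedding
result, and Section~\ref{sec:bounds} derives the upper bounds from it.
Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

We fix our conventions and then prove three counting lemmas.

\subsection{Notation and basic facts}

Matroids are finite, and undefined terms are as in \cite{Oxley2011}.
We write \(X+e\) and \(X-e\) for adding and removing one element.
Logarithms have base two.

We assume that \(\MM\) is closed under adding loops and parallel
elements, which does not affect \(\rho_\MM\). We retain contracted
elements as loops, so \(M/X\) has ground set \(E(M)\) and rank function
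\(A\mapsto r(A\cup X)-r(X)\). A \emph{point} is a parallel class, and
\(\varepsilon_M(A)\) is the number of points of \(M\) that meet \(A\).
Put \(\sqcap(A,B)=r(A)+r(B)-r(A\cup B)\). The sets \(A,B\) are
\emph{skew} if \(\sqcap(A,B)=0\), or equivalently, if \((M/A)|B=M|B\).

By contracting vectors of \(F\) and restricting to subspaces, we see that
\begin{equation}\label{eq:minor}
 P_q(n',k')\text{ is a minor of }P_q(n,k)
 \quad\text{if }1\le k'\le k\text{ and }0\le n'-k'\le n-k.
\end{equation}
In particular, the type of a class is well defined. When \(\MM\) has
base \(q\), we fix a positive integer \(t\) such that
\begin{equation}\label{eq:t}
 \varepsilon_M(A)\le q^{r(A)+t-1}\qquad(M\in\MM,\ A\subseteq E(M)).
\end{equation}
When \(\MM\) has type \((q,k)\) with \(k<\infty\), we use
\eqref{eq:minor} to fix an integer \(N>k\) such that
\begin{equation}\label{eq:N}
 P_q(N,N)\notin\MM,\qquad P_q(N,k+1)\notin\MM.
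\end{equation}

\subsection{Counting spanning circuits}

Let \(s(M)\) be the number of spanning circuits of \(M\). Each is the
fundamental circuit of \(r(M)+1\) pairs consisting of a basis and an
element, so
\begin{equation}\label{eq:trivial}
 (r(M)+1)s(M)\le|E(M)|\,b(M).
\end{equation}
Let \(\sigma_\MM(j)\) be the supremum of \(s(M)/b(M)\) over the simple
rank-\(j\) members of \(\MM\), taken to be zero if there are none. The
next lemma uses the averaging over deletions from \cite[Section~5]{Fu}.

\begin{lemma}\label{lem:reduce}
We have \(\rho_\MM(r)\le\sum_{j=2}^r\sigma_\MM(j)\).
\end{lemma}
\begin{proof}
Let \(d_{j+1}(M)\) count the circuits of size \(j+1\). We prove
\(d_{j+1}(M)\le\sigma_\MM(j)b(M)\) for simple \(M\in\MM\), by induction
on \(n=|E(M)|\). This is clear if \(r(M)\le j\), and removing a coloop
changes neither side. In the remaining case, \(n-j-1\ge n-r(M)>0\) and
\[
 (n-j-1)d_{j+1}(M)=\sum_e d_{j+1}(M\backslash e)
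 \le\sigma_\MM(j)\sum_e b(M\backslash e)
 =\sigma_\MM(j)(n-r(M))b(M).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For \(n\ge3\), the simplification \(M\) of \(P_q(n,k)\) has rank \(n-1\)
and satisfies
\[
 s(M)/b(M)\ge(q-q^{1-k})^n/(4q^2n).
\]
\end{lemma}
\begin{proof}
If \(k=1\), every basis of \(M=\PG(n-2,q)\) lies in \((q-1)^{n-2}\)
spanning circuits, and the bound follows. Let \(k\ge2\).

A basis of \(\GF(q)^n\) is a spanning circuit of \(P_q(n,k)\) when no
member of its dual basis vanishes on \(F\). There are \((1-q^{-k})q^n\)
linear forms that do not vanish on \(F\), and a space of forms of
dimension \(i\) contains at most \((1-q^{-k})q^i\) of them. So the number
of such ordered bases is at least
\[
 (1-q^{-k})^n\prod_{i=0}^{n-1}(q^n-q^i)\ge(1-q^{-k})^nq^{n^2}/4.
\]
Restrict \(P_q(n,k)\) to one nonzero vector from each one-dimensional
subspace, obtaining \(M'\). Then \(s(M')\) is at least the displayed
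number divided by \((q-1)^nn!\), while
\(b(M')\le(q^n/(q-1))^{n-1}/(n-1)!\). Hence
\(s(M')/b(M')\ge(q-q^{1-k})^n/(4(q-1)n)\).
For \(k\ge3\), the matroid \(M'\) is simple. For \(k=2\), it has one
nontrivial parallel class, of size \(q+1\), so simplification divides
the ratio by at most \(q+1\).
\end{proof}

A spanning circuit \(C\) is \emph{\((h,\theta)\)-flexible} if the
following holds whenever \(y\in U\subseteq C\) and \(2\le|U|\le h\):
the point of \(M/(C-U)\) containing \(y\) has at least \(\theta\)
elements \(f\) for which \((C-y)+f\) is a circuit of \(M\).

\begin{lemma}\label{lem:flexible}
Let \(\MM\) have base \(q\), and let \(M\in\MM\) have rank \(r\ge2\).
All but at most \(r^hq^{h+t}\theta\,b(M)\) spanning circuits of \(M\)
are \((h,\theta)\)-flexible.
\end{lemma}
\begin{proof}
Suppose that the condition fails for \(C,U,y\). There are \(b(M)\)
choices for \(C-y\), at most \(r^h\) for \(U-y\), and at most
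\(q^{h+t}\) for the point of \(M/(C-U)\) containing \(y\). These leave
fewer than \(\theta\) choices for \(y\).
\end{proof}

\section{Dense contractions}\label{sec:embed}

Throughout this section, \(\MM\) has type \((q,k)\) with \(k<\infty\).
We first describe the quotients of projective geometries in \(\MM\),
and then embed parts of other members of \(\MM\) in these quotients.

\subsection{Projections}

A \emph{projection} is a matroid \(Q\) whose ground set is a finite
vector space \(V\) over \(\GF(q)\) and whose flats are all subspaces.
Projections are equivalent to \(q\)-matroids \cite{Jany,JP}.
The \emph{nullity} of a subspace \(S\) is \(\nu(S)=\dim S-r_Q(S)\).
Since the closure of a set contains its linear span, \(\nu\) is
nonnegative, nondecreasing, and supermodular. A \emph{kernel} is a
minimal subspace of positive nullity; its nullity is one.

Suppose that \(\nu(S)=1\) and \(F\subseteq S\) is a kernel. By
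supermodularity, every subspace of \(S\) of nullity one contains \(F\).
So \(F\) is the only kernel in \(S\), and
\begin{equation}\label{eq:principal}
 Q|S\cong P_q(\dim S,\dim F).
\end{equation}

\begin{lemma}\label{lem:projection}
Let \(Q\in\MM\) be a projection on \(V\).
\begin{enumerate}
\item[\(\mathrm{(i)}\)] For \(0\le i\le\nu(V)\), some subspace of
dimension at most \(Ni\) has nullity \(i\).
\item[\(\mathrm{(ii)}\)] If \(r(Q)\ge2N\), every kernel has dimension at
most \(k\).
\item[\(\mathrm{(iii)}\)] If \(r(Q)>N(t+1)\) and \(0\) is the only loop,
then \(\nu(V)\le t\).
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:minor}, \eqref{eq:N}, and \eqref{eq:principal}, every kernel
of a projection in \(\MM\) has dimension less than \(N\).
If \(\nu(S)<\nu(V)\) and \(S'\) is a complement of \(S\), then
\((Q/S)|S'\) is a projection of positive nullity. Adding one of its
kernels to \(S\) raises the nullity by one. This proves (i).

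For (ii), let \(F\) be a kernel. Repeatedly adjoining a vector outside
the current closure extends \(F\) to a subspace of dimension \(2N\) and
nullity one. Thus \(P_q(2N,\dim F)\in\MM\), and \(\dim F\le k\) by
\eqref{eq:minor} and \eqref{eq:N}.

If (iii) fails, then (i) gives a nonspanning subspace \(S\) of nullity
\(t+1\). Take \(w\notin\cl(S)\). No two vectors of \(w+S\) are parallel,
since their closure would contain their difference, a nonloop in \(S\).
So a set of rank \(r(S)+1\) meets \(q^{r(S)+t+1}\) points, contrary to
\eqref{eq:t}.
\end{proof}

\subsection{Embedding the heavy points}

Steps 1 and 2 of the next proof adapt the use of skew dense subsets and
roundness in \cite{GK,GN2013}. Step 3 moves each large parallel class
onto its own point of a projective geometry.

\begin{proposition}\label{prop:embed}
Fix \(h\ge1\) and \(\mu>\max\{q-1,\sqrt q\}\). Let \(M\in\MM\) have
sufficiently large rank \(r\), and let \(G\) be a flat with
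\(r(M/G)\le h\) and \(\varepsilon_M(G)\ge\mu^r\). Call a point \(P\) of
\(M/G\) \emph{heavy} if \(\varepsilon_M(P)\ge\mu^r\).
\begin{enumerate}
\item[\(\mathrm{(i)}\)] The simple matroid formed by the heavy points of
\(M/G\) is isomorphic to a restriction of a projection, on a space of
dimension at most \(h+t\), whose kernels all have dimension at most \(k\).
\item[\(\mathrm{(ii)}\)] If \(k=1\) and the heavy points span \(M/G\),
then \(M/G\) is \(\GF(q)\)-representable.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that \(M\) is simple. Choose \(\gamma>1\) with
\(\mu_1=\mu/\gamma>\max\{q-1,\sqrt q\}\). Put \(p=q^{h+t}\) and
\(L=(N(t+1)+2)p\). Fix an integer \(L'>L+N(t+2)\) such that
\begin{equation}\label{eq:Lprime}
 \gamma^{-1}+\gamma^{(L+1)p-L'}<1.
\end{equation}
Let \(Z\) contain one element from each point of \(M/G\), and let
\(Z^*\subseteq Z\) represent the heavy points. Then \(|Z|\le p\).

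\emph{Step 1: a dense set spanning \(G\).}
Choose \(A\subseteq G\) maximizing \(|A|\gamma^{-r(A)}\). Then
\(|A|\ge\mu_1^r\), and
\begin{equation}\label{eq:spread}
 |A'|\le\gamma^{r(A')-r(A)}|A|\qquad(A'\subseteq A).
\end{equation}
Contraction cannot increase \(r(A)-r(A')\), so \eqref{eq:spread} holds
with the ranks taken in any contraction of \(M\).

Extend a basis of \(A\) to a basis of \(G\), and contract the added
elements to obtain \(M_1\). Then \(M_1|A=M|A\), and \(A\) spans \(G\) in
\(M_1\). By \eqref{eq:t}, every heavy point \(P\) satisfies
\[
 r_{M_1}(P)\ge r_M(P)+r_M(A)-r\ge(2\log_q\mu_1-1)r-2t\ge L.
\]
For \(z\in Z^*\), choose an \(L\)-element subset \(K_z\) of its point
that is independent in \(M_1\). The set \(K=Z\cup\bigcup_zK_z\) has at
most \((L+1)p\) elements.

\emph{Step 2: a projective geometry spanning \(G\).}
In \(M_1\), greedily choose an independent set \(I\subseteq A\) that is
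skew to \(K\) and has size \(r(A)-|K|-1\). By \eqref{eq:spread}, at least
\((1-\gamma^{-1})|A|\) elements of \(A\) lie outside \(\cl(I\cup K)\).
They meet at most \(q^{|K|+t}\) points of \(M_1/I\). Hence, for one such
element \(a\), the set \(A\cap\cl(I+a)\) has \(\Omega(\mu_1^r)\)
elements. This set is skew to \(K\).

By Theorem~\ref{thm:grt}, the members of \(\MM\) of rank at most \(r\)
with no \(\PG(L'-1,q)\)-minor have \(O(r^2+(q-1)^r)\) points. So there
are \(J,W\subseteq A\) such that \(J\) is skew to \(K\) and
\((M_1/J)|W\cong\PG(L'-1,q)\). Keep \(W\) fixed, take \(J\) maximal with
these properties, and put \(M_2=M_1/J\). Maximality gives
\(A\subseteq\cl_{M_2}(W)\cup\cl_{M_2}(K)\). If \(W\) did not span \(A\)
in \(M_2\), then \eqref{eq:spread} would give
\(|A|\le(\gamma^{-1}+\gamma^{|K|-L'})|A|\), contrary to
\eqref{eq:Lprime}. Therefore \(M_2/W=M/G\).

Add a loop and parallel elements so that \(M_2|W\) is the vector matroid
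of a space \(W\) of dimension \(L'\). For every set \(X\), the matroid
\((M_2/X)|W\) is then a projection in \(\MM\), with nullity function
\(S\mapsto\sqcap_{M_2}(X,S)\).

\emph{Step 3: moving \(Z^*\) into \(W\).}
We first work in \(M_2\). Lemma~\ref{lem:projection}(i) gives a subspace
\(F_0\) of dimension at most \(Np\) with \(\sqcap(Z,F_0)=\sqcap(Z,W)\).

Fix \(z\in Z^*\), and note that \(K_z+z\subseteq\cl(W+z)-\cl(W)\).
Consider the sets \(I\subseteq K_z-z\) such that \(I+z\) is independent
and spans no nonzero vector of \(W\). They form a nonempty family closed
under taking subsets, and each has \(\sqcap(I+z,W)=|I|\). By
Lemma~\ref{lem:projection}(iii), none has size \(t+1\). Let \(I_z\) be a
maximal one. Lemma~\ref{lem:projection}(i) gives a subspace \(F_z\) of
dimension at most \(Nt\) with \(\sqcap(I_z+z,F_z)=|I_z|\). This means
that \(I_z\subseteq\cl(F_z+z)\). For every \(x\in K_z\), there is
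\(w(x)\in W\) with
\[
 \cl(I_z+z+x)=\cl(I_z+z+w(x)).
\]
Indeed, take \(w(x)=0\) if \(x\in\cl(I_z+z)\), and otherwise use the
maximality of \(I_z\).

Put \(F=F_0+\sum_zF_z\) and \(M_3=M_2/F\). Then \(\dim F\le N(t+1)p\).
In \(M_3\), the set \(Z\) is skew to \(W\), so \(M_3|Z=(M/G)|Z\).
Moreover,
\begin{equation}\label{eq:triangle}
 \cl_{M_3}(\{z,x\})=\cl_{M_3}(\{z,w(x)\})\qquad(z\in Z^*,\ x\in K_z).
\end{equation}
Thus \(w(K_z)\) has rank at least \(L-\dim F-1\ge p\) in \(M_3\). We can
therefore choose \(x_z\in K_z\) so that the vectors \(w_z=w(x_z)\), for
\(z\in Z^*\), are distinct and independent in \(M_3\). Let
\(D=\{x_z:z\in Z^*\}\). By \eqref{eq:triangle}, the set \(Z\cup D\) has
rank \(r_{M_3}(Z)+|D|\), so \(D\) is skew to \(Z\). Also
\(\{z,x_z,w_z\}\) is a triangle of \(M_3\), because neither \(z\) nor
\(x_z\) is spanned by \(W\). Consequently \(M_4=M_3/D\) satisfies
\(M_4|Z=(M/G)|Z\), and each \(z\in Z^*\) is parallel to \(w_z\) in
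\(M_4\).

Let \(W_1\) be a complement in \(W\) of the subspace of loops of
\(M_4|W\). Each \(z\in Z^*\) is parallel to a vector of \(W_1\).
The projection \(M_4|W_1\) has rank at least \(L'-L>N(t+2)\), and \(0\)
is its only loop. By Lemma~\ref{lem:projection}, its nullity is at most
\(t\) and its kernels have dimension at most \(k\). Restricting it to the
linear span of the vectors that represent \(Z^*\) proves (i).

If \(k=1\), then \(M_4|W_1\) has no kernel, so it is a vector matroid.
Under the hypothesis of (ii), it spans each \(z\in Z\). The projection
\((M_4/z)|W_1\) has nullity one, and hence has a one-dimensional kernel
by Lemma~\ref{lem:projection}(ii). So every \(z\in Z\) is parallel to a
vector of \(W_1\), proving (ii).
\end{proof}

\section{Bounds for spanning circuits}\label{sec:bounds}

We now prove the two upper bounds. The exponential bound rests on an
entropy inequality for one coordinate, which is summed by the chain
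rule. This follows the usual way of tensorizing Brascamp--Lieb
inequalities in their entropic form; for that form, see \cite{CC}.

\subsection{An inequality for one coordinate}

Write \(H\) for Shannon entropy. For a random tuple
\(Y=(y_0,\ldots,y_m)\) and a random variable \(\GG\), put
\[
 \Delta(Y\mid\GG)=H(Y\mid\GG)-\frac m{m+1}\sum_{j=0}^mH(y_j\mid\GG),
\]
and write \(\Delta(Y)\) when there is no conditioning. If each entry
\(y_j'\) of a tuple \(Y'\) is a function of \((y_j,\GG)\), then
\begin{equation}\label{eq:chain}
 \Delta(Y\mid\GG)\le\Delta(Y'\mid\GG)+\Delta(Y\mid Y',\GG).
\end{equation}
This follows from the chain rule and the inequalities
\(H(y_j\mid y_j',\GG)\ge H(y_j\mid Y',\GG)\).

Put \(\eta_k=-\log(1-q^{-k})\). Then \(\eta_1\le1\), and for \(k\ge2\)
we have \(\eta_k\le\log(4/3)<1/2\) and \(\eta_{k-1}\ge2\eta_k\).
The constant in Theorem~\ref{thm:main} comes from the next lemma.

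\begin{lemma}\label{lem:weight}
Let \(T\) be a space of dimension \(k\ge1\) over \(\GF(q)\), and let
\(\pi\) be a probability measure on \(T-0\). There is a function \(\chi\)
on \(T\), with \(\chi(0)=0\) and \(1\le\chi\le2\) elsewhere, such that
\(\EE_\pi\log\chi\ge\eta_k\) and, for every subspace \(S\), the mean of
\(\chi\) on each coset of \(S\) is at most \(2^{1-\pi(S)}\).
\end{lemma}
\begin{proof}
We use induction on \(k\). Suppose first that \(1-\pi(T')\ge\eta_k\) for
every hyperplane \(T'\), as is the case when \(k=1\). Put
\(\chi=2^{\eta_k}\) on \(T-0\). Its mean on \(T\) is one, and
\(\chi\le2^{1-\pi(S)}\) for each proper subspace \(S\).

Otherwise \(x=1-\pi(T')<\eta_k\) for some hyperplane \(T'\). Let \(\pi'\)
be \(\pi\) conditioned on \(T'\). Define \(\chi\) on \(T'\) by applying
induction to \(\pi'\), and put \(\chi=1\) outside \(T'\). Then
\(\EE_\pi\log\chi\ge(1-x)\eta_{k-1}\ge\eta_k\).

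Given \(S\), put \(z=1-\pi'(S\cap T')\). If \(S\subseteq T'\), each coset
has mean at most \(2^z\), and \(z\le1-\pi(S)\). If
\(S\not\subseteq T'\), each coset meets \(T'\) in a coset of
\(S\cap T'\), which is a fraction \(1/q\) of it. Its mean is then at most
\[
 \frac{2^z+q-1}q\le\frac{2^z+1}2\le(3/2)^z\le2^{(1-x)z}\le2^{1-\pi(S)},
\]
where the second inequality is the concavity of \(u\mapsto u^z\).
\end{proof}

\begin{lemma}\label{lem:coordinate}
Let \(0<\delta<1\), and let \(m\) be sufficiently large in terms of
\(q,k,\delta\). Let \(\tau_0,\ldots,\tau_m\) be nonzero vectors in a
\(k\)-dimensional space \(T\) over \(\GF(q)\). There is a function
\(\psi:T-0\to[0,1]\) with \(\frac1{m+1}\sum_j\psi(\tau_j)\ge\eta_k\) and
the following property. If \(v\in T\), and \(\xi=(\xi_0,\ldots,\xi_m)\)
is a random vector over \(\GF(q)\) for which
\(\tau=v-\sum_j\xi_j\tau_j\) is never zero, then
\[
 \Delta(\xi)+\EE\psi(\tau)\le\log q+3\delta.
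\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:weight} to the empirical distribution \(\pi\) of
\(\tau_0,\ldots,\tau_m\), and put \(\psi=\log\chi\). Let \(\xi_j'\) be
independent variables with the same individual laws as the \(\xi_j\),
and put \(\tau'=v-\sum_j\xi_j'\tau_j\). If \(g\) and \(g'\) are the
probability mass functions of \(\xi\) and \(\xi'\), Jensen's inequality
gives
\[
 H(\xi)-\sum_jH(\xi_j)+\EE\psi(\tau)
 =\EE\log\frac{g'(\xi)\chi(\tau)}{g(\xi)}\le\log\EE\chi(\tau').
\]
Hence
\begin{equation}\label{eq:jensen}
 \Delta(\xi)+\EE\psi(\tau)
 \le\frac1{m+1}\sum_jH(\xi_j)+\log\EE\chi(\tau').
\end{equation}

Call \(j\) \emph{active} if \(H(\xi_j)\ge\log q-1+\delta\). Let \(S\) be
spanned by the vectors that equal \(\tau_j\) for at least
\(\delta q^{-k}m\) active indices \(j\). At most \(\delta m\) active
indices have \(\tau_j\notin S\). So the proportion of inactive indices
is at least \(1-\pi(S)-\delta\), and
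\begin{equation}\label{eq:active}
 \frac1{m+1}\sum_jH(\xi_j)\le\log q-(1-\pi(S))+2\delta.
\end{equation}

A law with entropy at least \(\log q-1+\delta\) is not supported on a
coset of a proper additive subgroup of \(\GF(q)\). By compactness, its
nontrivial Fourier coefficients have modulus at most some
\(\beta=\beta(q,\delta)<1\). Therefore, at each additive character of
\(T\) that is nontrivial on \(S\), the Fourier coefficient of \(\tau'\)
has modulus at most \(\beta^{\delta q^{-k}m}\). Adding an independent
uniform vector of \(S\) to \(\tau'\) sets these coefficients to zero and
preserves the others. By Fourier inversion, it changes
\(\EE\chi(\tau')\) by \(o(1)\), uniformly as \(m\to\infty\).
Lemma~\ref{lem:weight} now gives
\(\log\EE\chi(\tau')\le1-\pi(S)+\delta\) for large \(m\). Combine this
with \eqref{eq:jensen} and \eqref{eq:active}.
\end{proof}

\subsection{The exponential bound}

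\begin{proposition}\label{prop:exp}
Let \(\MM\) have type \((q,k)\ne(2,1)\), with \(k<\infty\), and put
\(\lambda=q-q^{1-k}\). Then \(\sigma_\MM(r)\le\lambda^{r+o(r)}\).
\end{proposition}
\begin{proof}
We have \(\lambda\ge\max\{q-1,\sqrt q\}\) and
\(\log\lambda=\log q-\eta_k\). Fix \(0<\delta<1\) and put
\(\mu=2^{5\delta}\lambda\). Choose \(m\) as in
Lemma~\ref{lem:coordinate}, with \(q^k/\sqrt m\le\delta\). Then choose
\(n\ge m\) with \((m+1)(m+t)\log q\le\delta n\). Implicit constants below
may depend on all these parameters.

Let \(M\in\MM\) be simple of large rank \(r\), and let \(s'\) be its
number of \((m+n+2,\mu^r)\)-flexible spanning circuits. We show that
\(s'=O(\mu^r)b(M)\). Since \(\delta\) is arbitrary, the proposition then
follows from Lemma~\ref{lem:flexible}. Assume \(s'>0\).

\emph{Splitting into blocks.}
Choose a flexible circuit \(C\), and an ordering of it, uniformly at
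random. Let \(Y=(y_0,\ldots,y_m)\) be its first \(m+1\) elements. Divide
the sequence \(X\) of remaining elements into consecutive blocks
\(X_0,X_1,\ldots,X_L\), where \(|X_0|<n\) and all other blocks have size
\(n\). For \(0\le a\le L\), let \(y_j^a\) be the point of
\(M/(X_{a+1}\cup\cdots\cup X_L)\) containing \(y_j\), and put
\(Y^a=(y_0^a,\ldots,y_m^a)\). Thus \(Y^L\) is identified with \(Y\).
Given \(X\), the point \(y_j^a\) determines \(y_j^{a-1}\), and \(Y^0\)
has boundedly many possible values by \eqref{eq:t}. Hence
\[
 \log(s'(r+1)!)=H(X)+H(Y\mid Y^0,X)+O(1).
\]

Given \((Y^0,X)\), resample the elements \(y_j\) independently from
their conditional laws. Each remains in the same point of \(M/X\), so
\(X\) together with any \(m\) of them is an ordered basis of \(M\).
Therefore, for each \(i\),
\[
 \log(b(M)r!)\ge H(X)+\sum_{j\ne i}H(y_j\mid Y^0,X).
\]
Average over \(i\), subtract, and apply \eqref{eq:chain} repeatedly:
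\[
 \log\frac{s'}{b(M)}\le\Delta(Y\mid Y^0,X)+O(1)
 \le\sum_{a=1}^L\Delta(Y^a\mid Y^{a-1},X)+O(1).
\]
It remains to prove, for a fixed \(a\ge1\), that
\begin{equation}\label{eq:block}
 \Delta(Y^a\mid Y^{a-1},X)\le n\log\mu.
\end{equation}

\emph{Coordinates in a block.}
Put \(U=Y\cup X_a\) and \(R=C-U\). The set \(U\) is a spanning circuit of
\(M/R\), which has rank \(m+n\). By flexibility, each \(u\in U\) lies in
a point of \(M/R\) with at least \(\mu^r\) elements. Applying flexibility
to \(U+y\), for any \(y\in R\), shows that \(|\cl(R)|\ge\mu^r\). So
Proposition~\ref{prop:embed}(i) applies to \(\cl(R)\). For each possible
set \(R\), fix the resulting projection \(Q\), on a space \(V\) of
dimension at most \(m+n+t\), and fix the embedding. Write
\(\hat u\in V\) for the image of the point containing \(u\in U\), and put
\(\hat Y=(\hat y_0,\ldots,\hat y_m)\).

Given \((Y^{a-1},X)\), the variables \(y_j^a\) and \(\hat y_j\) determine
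each other. To see this, work in \(M/(X_{a+1}\cup\cdots\cup X_L)\). The
point \(y_j^a\) lies in the flat spanned by \(X_a+y_j\), and this flat is
determined by \((y_j^{a-1},X)\). As \(X+y_j\) is independent in \(M\),
the flat is skew to \(X_0\cup\cdots\cup X_{a-1}\). Its points thus remain
distinct in \(M/R\).

The vectors \(\hat c\), for \(c\in X_a\), are linearly independent. Let
\(V_0\) be their span. Let \(\GG\) consist of \(Y^{a-1}\), \(X\), and the
cosets \(\hat y_j+V_0\). Given \(X\), each coset has at most \(q^{m+t}\)
possible values. By \eqref{eq:chain} and the choice of \(n\),
\begin{equation}\label{eq:cosets}
 \Delta(Y^a\mid Y^{a-1},X)=\Delta(\hat Y\mid Y^{a-1},X)
 \le\delta n+\Delta(\hat Y\mid\GG).
\end{equation}

\emph{Labels.}
Pull back \(Q\) along the linear map \(\alpha:\GF(q)^U\to V\) given by
\(\alpha(x)=\sum_ux_u\hat u\). The result is a projection of nullity one.
Its unique kernel \(F\) has dimension at most \(k\): it is the
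one-dimensional space \(\ker\alpha\) if \(\alpha\) is not injective, and
otherwise it corresponds to a kernel of \(Q\). Since \(U-u\) is
independent in \(M/R\), no coordinate \(x_u\) vanishes identically on
\(F\). Given a surjection from \(\GF(q)^k\) to \(F\), the coordinate
\(x_u\) becomes a nonzero linear form on \(\GF(q)^k\), which we call the
\emph{label} of \(u\).

The partition \(\Pi\) of \(U\) into classes with equal labels has at most
\(q^k\) classes. It depends only on the sets \(R\) and \(U\), and not on
the surjection. Given these sets, \(Y\) is a uniformly random
\((m+1)\)-subset of \(U\), with complement \(X_a\). The proportion of a
random \(i\)-subset that lies in a fixed class has variance at most
\(1/(4i)\). Therefore
\begin{equation}\label{eq:sample}
 \zeta=\sum_{\Lambda\in\Pi}
 \Bigl|\frac{|\Lambda\cap Y|}{m+1}-\frac{|\Lambda\cap X_a|}n\Bigr|
 \quad\text{satisfies}\quad\EE\zeta\le q^k/\sqrt m\le\delta.
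\end{equation}

Now condition on a value of \(\GG\), and index the coordinates of
\(\GF(q)^U\) by \(0,\ldots,m\) and the elements of \(X_a\). Fix one
possible value \((\hat y_j^\circ)_j\) of \(\hat Y\), with map
\(\alpha^\circ\), kernel \(F^\circ\), and a surjection \(f\) onto
\(F^\circ\). Denote the resulting labels by \(\tau_j\), for
\(0\le j\le m\), and \(v_c\), for \(c\in X_a\). Every possible value of
\(\hat Y\) has a unique expression
\[
 \hat y_j=\hat y_j^\circ+\sum_{c\in X_a}\xi_{jc}\hat c.
\]
Its map is \(\alpha^\circ\phi\), where the automorphism \(\phi\) fixes
each coordinate \(x_j\) and adds \(\sum_j\xi_{jc}x_j\) to \(x_c\). Its
kernel is thus \(\phi^{-1}F^\circ\). With the surjection \(\phi^{-1}f\),
the label of \(y_j\) is still \(\tau_j\), and the label of \(c\) is
\[
 \tau_c=v_c-\sum_j\xi_{jc}\tau_j\ne0.
\]
Take \(\psi\) from Lemma~\ref{lem:coordinate} for
\(\tau_0,\ldots,\tau_m\). As \(0\le\psi\le1\), we have
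\(\sum_{c\in X_a}\psi(\tau_c)\ge n(\eta_k-\zeta)\).

Reveal the vectors \((\xi_{0c},\ldots,\xi_{mc})\) one at a time, using
\eqref{eq:chain}. Apply Lemma~\ref{lem:coordinate} to the law of each,
conditioned on \(\GG\) and on the earlier vectors. After averaging,
\eqref{eq:sample} gives
\[
 \Delta(\hat Y\mid\GG)
 \le n(\log q+3\delta)-\EE\sum_{c\in X_a}\psi(\tau_c)
 \le n(\log\lambda+4\delta).
\]
Together with \eqref{eq:cosets}, this proves \eqref{eq:block}.
\end{proof}

\subsection{The polynomial bound}

In this subsection, \(\MM\) has type \((2,1)\). Put \(p=2^{t+2}\), so
that a member of \(\MM\) of rank at most three has at most \(p\) points.
Put \(\Phi_n(x)=\sum_{0\le i<n}p^i\binom xi\). Then
\(\Phi_n(x)=\Phi_n(x-1)+p\Phi_{n-1}(x-1)\) for \(n,x\ge1\).

For an independent set \(B\), the \emph{support} of \(x\in\cl(B)\) is the
smallest subset of \(B\) that spans \(x\). Contracting an element of
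\(B\) removes it from all supports.

Let \(c\) be a nonloop, and let \(A\) be a set of pairwise nonparallel
elements outside \(\cl(\{c\})\). Choose \(A'\subseteq A\) with one element
in each point of \(M/c\) that meets \(A\). Let \(A''\subseteq A'\)
correspond to the points that meet \(A\) at least twice. Then
\begin{equation}\label{eq:split}
 |A|\le|A'|+p|A''|.
\end{equation}
This yields a form of the lemma of Sauer and Shelah \cite{Sauer,Shelah}.

\begin{lemma}\label{lem:sauer}
Let \(M\in\MM\) have a basis \(R+z\), where \(z\notin R\). Let \(A\) be a
set of more than \(\Phi_n(|R|)\) pairwise nonparallel elements, each with
\(z\) in its support. There are \(S\subseteq R\) and \(A_0\subseteq A\),
with \(|S|=n\) and \(|A_0|=2^n\), such that the elements of \(A_0\) are
pairwise nonparallel in \(M/(R-S)\) and, for each \(c\in S\), no point of
\(M/(R-c)\) contains more than half of \(A_0\).
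\end{lemma}
\begin{proof}
The case \(n=0\) is trivial. For \(n\ge1\), we use induction on \(|R|\);
the hypothesis forces \(R\ne\varnothing\). Pick \(c\in R\). By
\eqref{eq:split}, either \(|A'|>\Phi_n(|R|-1)\) or
\(|A''|>\Phi_{n-1}(|R|-1)\). In the first case, apply induction to \(A'\)
in \(M/c\). In the second, apply it to \(A''\) with \(n-1\) in place of
\(n\). Add \(c\) to the resulting set of basis elements, and replace each
selected element by two elements of \(A\) in the same point of \(M/c\).
These two form a triangle with \(c\). Since their supports contain
\(z\), the triangle is skew to \(R-c\). Both conclusions follow.
\end{proof}

For an independent set \(R\), let \(\Gamma_M(R)\) be the graph on \(R\)
in which two vertices are adjacent if some element of \(\cl(R)\) has both
in its support. For \(c\in R\), the graph \(\Gamma_{M/c}(R-c)\) is
obtained by deleting the vertex \(c\). We regard the empty graph as
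connected.

\begin{lemma}\label{lem:connected}
There is an integer \(n\) with the following property. If \(M\in\MM\) has
a basis \(R+z\), where \(z\notin R\) and \(\Gamma_M(R)\) is connected,
then at most \(\Phi_{n+1}(|R|)\) points of \(M\) have support \(R+z\).
\end{lemma}
\begin{proof}
Choose \(n\) so that \(2^{n-1}/p^2\ge(3/2)^{n+2}\) and
Proposition~\ref{prop:embed} applies in rank \(n+2\), with \(h=2\) and
\(\mu=3/2\). Take a counterexample with \(|R|\) minimum, and let \(A\)
contain one element from each point with support \(R+z\). Then
\(R\ne\varnothing\). Choose \(c_1\in R\) whose deletion leaves
\(\Gamma_M(R)\) connected, and apply \eqref{eq:split} with \(c=c_1\).
By minimality, \(|A'|\le\Phi_{n+1}(|R|-1)\), so \(|A''|>\Phi_n(|R|-1)\).
Applying Lemma~\ref{lem:sauer} in \(M/c_1\) gives \(S\subseteq R-c_1\)
and \(A_0\subseteq A''\). For each \(f\in A_0\), choose \(f'\in A\) such
that \(\{c_1,f,f'\}\) is a triangle.

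Take a shortest path \(c_1=e_0,e_1,\ldots,e_l=c_2\) from \(c_1\) to \(S\)
in \(\Gamma_M(R)\). Let \(x_i\in\cl(R)\) have \(e_{i-1}\) and \(e_i\) in
its support. This support contains no other vertex of the path, and for
\(i<l\) it avoids \(S\). Obtain \(M'\) by contracting the elements of
\(R-S\) that are not on the path, and then \(x_1,\ldots,x_{l-1}\).
In \(M'\), the elements \(e_0,\ldots,e_{l-1}\) lie in one point, the set
\(S+c_1+z\) is a basis, and \(M'/c_1=M/(R-S)\).

The matroid \(Z=M'/(S-c_2)\) has basis \(\{c_1,c_2,z\}\), and \(x=x_l\)
has support \(\{c_1,c_2\}\) in \(Z\). As \(Z/c_1=M/(R-c_2)\), every
element of \(A\) still has \(c_2\) and \(z\) in its support. In
particular, each \(\{c_1,f,f'\}\) is a triangle of \(Z\).

Classify the elements \(f\in A_0\) by the ordered pair of points of \(Z\)
containing \(f\) and \(f'\). There are at most \(p^2\) classes, and no
line of \(Z\) through \(c_1\) contains more than half of \(A_0\). So two
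classes on different lines through \(c_1\) each have at least
\(2^{n-1}/p^2\) members. They give four distinct points
\(P_1,P_1',P_2,P_2'\), which span \(Z\). Each of these contains at least
\((3/2)^{n+2}\) points of \(M'\).

Let \(P\) be any of the four. Apply Proposition~\ref{prop:embed}(ii) to
the flat of \(M'\) spanned by \((S-c_2)\cup P\). It shows that \(Z/P\) is
binary, so at most three lines of \(Z\) pass through \(P\). The point
\(P\) is on neither of the lines \(c_1c_2\) and \(c_1z\). Thus the lines
through \(P\) are exactly \(Pc_1\), \(Pc_2\), and \(Px\), and \(z\) is on
one of the last two. That is, \(P\) lies on \(zc_2\) or on \(zx\).

Neither of these lines contains \(c_1\), so each pair \(P_i,P_i'\) has
one point on each of them. The line \(zc_2\) therefore has at least four
points. Joining them to one of the selected points on \(zx\) gives four
lines through that point, a contradiction.
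\end{proof}

\begin{proposition}\label{prop:poly}
If \(\MM\) has type \((2,1)\), then \(\sigma_\MM(r)\) is bounded by a
polynomial in \(r\).
\end{proposition}
\begin{proof}
Take \(n\) from Lemma~\ref{lem:connected}. Let \(M\in\MM\) be simple of
rank \(r\ge3\), and put \(\theta=\Phi_{n+1}(r)+1\). By
Lemma~\ref{lem:flexible}, it suffices to show that \(M\) has no
\((4,\theta)\)-flexible spanning circuit. Suppose that \(C\) is one.

Fix distinct \(z,z'\in C\), and put \(B=C-\{z,z'\}\). For \(y\in B\), let
\(\Gamma_y=\Gamma_M(B-y)\). Choose \(y\), and the vertex set \(D\) of a
component of \(\Gamma_y\), with \(|D|\) minimum. Pick \(c\in D\), and let
\(D^*\) be the vertex set of the component of \(\Gamma_c\) containing
\(y\).

We claim that \(D-c\subseteq D^*\). Otherwise, a component of
\(\Gamma_c\) meets \(D\) and avoids \(y\). The supports defining its
edges avoid \(y\), so it is also connected in \(\Gamma_y\). It is then
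contained in \(D-c\), contrary to the choice of \(D\).

Apply flexibility to \(c\) and \(U=\{c,y,z,z'\}\). This gives a set \(A\)
of at least \(\theta\) elements \(f\in\cl(B-y)\), each having \(c\) in
its support in \(B-y\), such that \((C-c)+f\) is a circuit. These
supports are cliques of \(\Gamma_y\), so
\(A\subseteq\cl(D)\subseteq\cl(D^*+c)\).

Contract \(J=C-(D^*+c+z)\). Since \(C-z\) is independent, \(J\) is skew
to \(A\), and the elements of \(A\) remain pairwise nonparallel.
In \(M/J\), the set \(D^*+z\) is a basis, it is the support of every
element of \(A\), and \(\Gamma_{M/J}(D^*)\) is connected. This
contradicts Lemma~\ref{lem:connected}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Theorem~\ref{thm:grt}, the three cases are exhaustive. The matroids
\(U_{2,n}\) give (iii). If \(\MM\) is sparse, then \eqref{eq:trivial} and
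Lemma~\ref{lem:reduce} give \(\rho_\MM(r)=O(r^2)\). For type \((2,1)\),
combine Proposition~\ref{prop:poly} with Lemma~\ref{lem:reduce}. This
proves (i).

The lower bound in (ii) follows from Lemma~\ref{lem:lower}, applied to
\(P_q(r+1,k)\) when \(k<\infty\), and to \(P_q(r+1,r+1)\) when
\(k=\infty\). In the latter case we use \((1-q^{-n})^n\ge1/2\). The upper
bound follows from Lemma~\ref{lem:reduce}, together with
Proposition~\ref{prop:exp} when \(k<\infty\) and \eqref{eq:trivial} when
\(k=\infty\).

Finally, given \((q,k)\), let \(\MM\) consist of the minors of the
matroids \(P_q(n,j)\) with \(j\le k\). Up to simplification, contracting
a nonloop of \(P_q(n,j)\) gives \(P_q(n-1,j)\) or \(P_q(n-1,j-1)\). So
every simple member of \(\MM\) is a restriction of one of these
matroids. If it has rank \(r\), it lies in a subspace of dimension at
most \(r+1\). Hence \(\MM\) has type \((q,k')\) for some \(k'\ge k\).
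Equality is immediate for \(k=\infty\). It also holds for \(k=1\), since
then all members are \(\GF(q)\)-representable, whereas the rank-two
matroids \(P_q(3,2)\) and \(P_q(3,3)\) have at least \(q^2+1\) points.

For the remaining values, suppose that \(2\le k<e\le n\) and
\(P_q(n,e)\in\MM\). This matroid has rank \(n-1\) and
\((q^n-1)/(q-1)\) points. Its points must therefore correspond to all the
one-dimensional subspaces of an \(n\)-dimensional space carrying
\(P_q(n,j)\), for some \(j\le k\). In both simplifications, the number of
bases is the same fixed multiple of the number of linear hyperplanes
that do not contain the defining subspace \(F\). That number increases
strictly with \(\dim F\), so \(j=e\), a contradiction. Thus \(k'=k\).
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:gap} and~\ref{cor:line}}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If \(\MM\) contains every \(U_{2,n}\), then \(\rho_\MM(2)=\infty\). If it
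contains all of one of the other listed families, then
\(\rho_\MM(r)=\Omega((3/2)^r/r)\) by Lemma~\ref{lem:lower}.

Suppose that \(\MM\) omits a member of each family and is not sparse.
Its base \(q\) is then a power of two. If \(q>2\), choose
\(\omega\in\GF(q)-\GF(2)\). The image of \(\GF(2)^n\) in the quotient of
\(\GF(q)^n\) by the span of \((1,\omega,0,\ldots,0)\) represents
\(P_2(n,2)\), so \(\MM\) contains all these matroids. Hence \(q=2\), the
type is \((2,1)\), and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
The class contains all \(\GF(q')\)-representable matroids exactly when
\(q'\le\ell\), so its base is \(q\). Some power of two lies in
\((q,2q]\), and hence \(\ell<2q\le q^2\). Both \(P_q(3,2)\) and
\(P_q(3,3)\) have rank two and at least \(q^2+1\ge\ell+2\) points.
The type is therefore \((q,1)\), with \(q\ge3\), and
Theorem~\ref{thm:main}(ii) applies.
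\end{proof}

\end{document}
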